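\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Quasilinear wave equations in a two-layer medium]
{Global existence of quasilinear wave equations satisfying the null condition in a two-layer medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this article we show that the global existence theorem of Christodoulou \cite{C} and Klainerman \cite{K} continues to hold when $\R^3$ is filled by two different nonlinear media that meet along a plane. We also show that the solutions decay like $t^{-1}$ and scatter.

Let $\R^3_\pm=\{\pm x_3>0\}$, and let $\rho$ and $a$ take positive constant values $\rho_\pm$, $a_\pm$ on $\R^3_\pm$. The wave speed is $c=\sqrt{a/\rho}$, and we write $\Box=c^{-2}\p_t^2-\Delta$. A function is \emph{piecewise smooth} if it is smooth up to the plane $x_3=0$ from either side, and $[\,\cdot\,]$ denotes its jump there. Unless we say otherwise, derivatives are taken in each half-space separately. We study the transmission problem
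\begin{equation}\label{main}
\begin{cases}
a\Box u=\sum_{j=0}^3\p_j\bigl(Q^j(u,\p u)\bigr)+P(u,\p u),\quad x_3\ne0,\\
[u]=0,\quad [a\p_3u+Q^3(u,\p u)]=0,\\
u(0,\cdot)=f,\quad \p_tu(0,\cdot)=g
\end{cases}
\end{equation}
for $u=(u^1,\dots,u^D)$. Here $\p_0=\p_t$ and $\p=\nabla_{t,x}$. The second line says that $u$ is continuous and that the equation, in divergence form, holds across the interface in the sense of distributions. Our only hypothesis on the four constants is
\begin{equation}\label{speeds}
c_+\ne c_-.
\end{equation}

The nonlinearities are given on $\R^3_\pm$ by smooth $\R^D$-valued functions $Q^j_\pm$, $P_\pm$, and those of the two media need not be related. In each medium we ask that
\begin{align}
Q^j_I&=\sum Q^{jkl}_{IJK}\,\p_ku^J\p_lu^K+O(|u|^3+|\p u|^3),\label{Q}\\
P_I&=\sum P^{kl}_{IJK}\,\p_ku^J\p_lu^K+O(|u|^3+|\p u|^3),\label{P}
\end{align}
and that the $D\times D$ matrices $\gamma^{jk}=\p Q^j/\p(\p_ku)$ have the symmetry
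\begin{equation}\label{sym}
(\gamma^{jk})^T=\gamma^{kj}.
\end{equation}
The null condition is imposed in each medium with respect to its own light cone: for all $I,J,K$,
\begin{equation}\label{null}
\sum_{j,k,l}Q^{jkl}_{IJK}\xi_j\xi_k\xi_l=\sum_{k,l}P^{kl}_{IJK}\xi_k\xi_l=0
\quad\text{if }\ \xi_0^2=c^2(\xi_1^2+\xi_2^2+\xi_3^2).
\end{equation}
Condition \eqref{sym} holds whenever the $Q^j$ come from a Lagrangian. Nothing further is required at the interface, and the quadratic term $[Q^3]$ need not be a null form.

We say that piecewise smooth data are \emph{compatible} if the formal Taylor series in $t$, computed from the equation on each side, satisfy the second line of \eqref{main}. This is necessary for a piecewise smooth solution to exist, and it is automatic for data that vanish near the interface. Solutions are understood to have bounded support on bounded time intervals. Our result is the following.

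\begin{theorem}\label{thm}
Assume \eqref{speeds}--\eqref{null} and fix $R_0>0$. There are $\e_0,C>0$ with the following property. Let $f,g$ be piecewise smooth, compatible, and supported in $\{|x|\le R_0\}$, with
\begin{equation}\label{small}
\sum_{|\alpha|\le801}\|\p_x^\alpha f\|_2+\sum_{|\alpha|\le800}\|\p_x^\alpha g\|_2\le\e\le\e_0.
\end{equation}
Then \eqref{main} has a unique piecewise smooth solution on $[0,\infty)\times\R^3$, and
\begin{equation}\label{decay}
|u(t,x)|+|\p u(t,x)|\le C\e(1+t)^{-1}\la ct-|x|\ra^{-1/5}.
\end{equation}
Moreover, there is a finite energy solution $u_\infty$ of $\rho\p_t^2u_\infty=\nabla\cdot(a\nabla u_\infty)$ on $\R\times\R^3$ such that
\begin{equation}\label{scat}
\|\p(u-u_\infty)(t,\cdot)\|_2\le C\e(1+t)^{-1/2}.
\end{equation}
\end{theorem}

We have not tried to optimize the number of derivatives or the exponent $1/5$.

The null condition cannot be omitted in either medium, as John's example \cite{J} shows. Take $\rho_+=a_+=1$, $Q^j_+=0$, $P_+=(\p_tu)^2$ and $f=0$. Let $0\not\equiv g\ge0$ be radial about a point $x_0$ and supported in a ball inside $\R^3_+$. If $u$ were global, then by uniqueness in backward cones $U=ru(t,x_0+re_3)$ would satisfy $U_{tt}-U_{rr}=U_t^2/r$ for $r>t$. Hence $U_t\pm U_r\ge0$ there, and $(\p_t+\p_r)(U_t-U_r)\ge(U_t-U_r)^2/4r$. This forces blow-up, however small $g$ is.

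The theorem of \cite{C,K} has been extended to the exterior of compact obstacles by Keel-Smith-Sogge \cite{KSS}, Metcalfe-Sogge \cite{MS} and Metcalfe-Nakamura-Sogge \cite{MNS}, and with Neumann conditions by Li-Yin \cite{LY}. Smooth inhomogeneities that disappear at infinity were treated by Wang-Yu \cite{WY} and Yang \cite{Y}. In the multiple speed systems of Kubota-Yokoyama \cite{KY}, Sideris-Tu \cite{ST} and \cite{MNS}, each component has one speed throughout space. In all of these works, a wave eventually leaves the region where the medium differs from a homogeneous one. For quasilinear equations with an interface, the results known to us are local in time. See Andersson-Oliynyk \cite{AO} for jumps in the lower order terms and Schnaubelt-Spitz \cite{SS} for Maxwell's equations. To our knowledge, Theorem \ref{thm} is new even when $Q^j=0$. For the linear theory of layered media we refer to \cite{BG,CJ,W}.

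We shall use the vector fields
$$\Gamma=\{\p_0,\p_1,\p_2,\Omega,L\},\qquad Z=\Gamma\cup\{\p_3\},$$
where $\Omega=x_1\p_2-x_2\p_1$, $L=t\p_t+r\p_r$ and $r=|x|$. The fields $\Gamma$ are tangent to the interface. The other two rotations have unbounded normal components there, and no Lorentz boost is adapted to both speeds. Thus the Sobolev inequalities that normally give $t^{-1}$ decay are not available. There are also new wave fronts. A wave that runs along the interface in the fast medium radiates a head wave into the slow one, far outside the slow light cone. Correspondingly, the reflection coefficient has a square root singularity at the critical angle.

Our approach is to first bound $t^{3/4-}\p u$ in $L^2$ of the interface. This uses the fact that, under \eqref{speeds}, the linear problem satisfies the uniform condition of Kreiss \cite{Kr}. Given this bound, the two half-spaces can be treated separately. Morawetz's conformal multiplier \cite{M} then controls the derivatives tangent to the cone, and Kirchhoff's formula gives $t^{-1}$ decay using only the fields $Z$. As in \cite{MNS}, we estimate $u$ itself pointwise, use the sharp Huygens principle to discard sources at times much smaller than $|ct-r|$, and combine sharp decay at low order with growing energies at high order. These estimates just fail to control the nonlinearity where $|ct-r|\approx t$. An $L^4$ estimate away from the cone supplies the missing power of $t$.

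Section 2 contains the estimates in a single half-space, and Section 3 contains those at the interface. In Section 4 we prove local existence and reduce Theorem \ref{thm} to two a priori bounds, which are established in Sections 5 and 6.

\section{Preliminary estimates in a half-space}

Throughout the paper $\delta=1/2000$, $x'=(x_1,x_2)$, and $Z^\alpha$ denotes a product of $|\alpha|$ of the fields $Z$. In this section the speed is $c=1$ and no boundary condition is imposed. Fix $\kappa\ge1$. We call $w\in C^\infty((-\infty,T_*)\times\overline{\R^3_+})$ \emph{admissible} if it is supported in
\begin{equation}\label{supp}
\{t\ge1,\ r\le\kappa t,\ x_3\le t\}.
\end{equation}
For $1\le T<T_*$, put $S_T=[1,T]\times\R^3_+$, $\Sigma_T=[1,T]\times\{x_3=0\}$, and
$$
X_k(w;T)=\sum_{|\alpha|\le k}\Bigl(\|t^{1+\delta}\la t-r\ra^{1/2}\Box Z^\alpha w\|_{L^2(S_T)}
+\|t^{3/4-\delta}\p Z^\alpha w\|_{L^2(\Sigma_T)}\Bigr).
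$$
We use freely that $[\Box,L]=2\Box$, that the other $Z$ commute with $\Box$, and that each $[Z,\p_j]$ is a constant coefficient field. The derivatives tangent to outgoing cones are $\bar\p_i=\p_i+(x_i/r)\p_t$, $1\le i\le 3$. Implicit constants are independent of $t$ and $T$.

\subsection{Energy estimates}
The first lemma is the conformal energy inequality \cite{M}. As in Dafermos-Rodnianski \cite{DR}, we retain the flux through outgoing cones.

\begin{lemma}\label{conf}
If $w$ is admissible, then at time $t=T$
\begin{multline}\label{conf1}
\|w\|_2+t\|\bar\p w\|_2+\|(t-r)\p w\|_2\\
\lesssim\|t^{1+\delta}\la t-r\ra^{1/2}\Box w\|_{L^2(S_T)}
+\|t\nabla_{t,x'}w\|_{L^2(\Sigma_T)}^{1/2}\|t\p_3w\|_{L^2(\Sigma_T)}^{1/2}.
\end{multline}
In particular,
\begin{equation}\label{conf2}
\|w\|_2+t\|\bar\p w\|_2+\|(t-r)\p w\|_2\lesssim t^{1/4+\delta}X_0(w;t).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{conf}]
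Let $\phi=rw$, $\omega=x/r$, $\p_\pm=\p_t\pm\p_r$, $K=(t+r)^2\p_++(t-r)^2\p_-$, and
$$e_\pm=(t\pm r)^2(\p_\pm\phi)^2+(t\mp r)^2r^{-2}|\nabla_\omega\phi|^2.$$
Since $r\Box w=\p_+\p_-\phi-r^{-2}\Delta_\omega\phi$ and $\p_+\frac{(t+r)^2}{r^2}+\p_-\frac{(t-r)^2}{r^2}=0$,
$$2r\Box w\,K\phi=\p_-e_++\p_+e_--2r^{-2}\operatorname{div}_\omega(K\phi\,\nabla_\omega\phi).$$
Integrate this against $dr\,d\omega\,dt$ over $S_\tau\cap\{t-r\le\sigma\}$. The axis contributes nothing, since $e_+=e_-$ at $r=0$. The future boundary contributes
$$\int_{t=\tau,\ t-r\le\sigma}(e_++e_-)\,dr\,d\omega+2\int_{t\le\tau,\ t-r=\sigma}e_+\,d\omega\,dt.$$
Let $\mathcal E$ be the supremum of this over $\tau\le T$ and $\sigma\in\R$. The plane $x_3=0$ contributes at most $2\int_{\Sigma_T}|Kw+4tw||\p_3w|\,dx'dt$. By Poincar\'e's inequality in $x'$, this is controlled by the square of the last term in \eqref{conf1}. On the set \eqref{supp},
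$$t^{-2-2\delta}\la t-r\ra^{-1}(K\phi)^2\lesssim\la t-r\ra^{-1-2\delta}e_++t^{-1-2\delta}e_-,$$
and the integral of the right side is $O(\mathcal E)$. By the Schwarz inequality, $\mathcal E^{1/2}$ is therefore controlled by the right side of \eqref{conf1}.

Finally, $(t-r)^2(\p_r\phi)^2\lesssim e_++e_-$ and $\phi|_{r=0}=0$. The Hardy inequalities
$$\int_0^\infty\phi^2dr\le4\int_0^\infty(t-r)^2(\p_r\phi)^2dr,\qquad
\int_0^{t/2}\frac{\phi^2}{r^2}\,dr\le4\int_0^{t/2}(\p_r\phi)^2dr$$
thus give $\|(1+t/r)w\|_2^2\lesssim\mathcal E$. As $r\p_\pm w=\p_\pm\phi\mp w$, the left side of \eqref{conf1} is $O(\mathcal E^{1/2})$.
\end{proof}

\subsection{Pointwise estimates}
Fix $(t,x)$. For $y$ in $\R^3$, or in $\R^2=\{y_3=0\}$, set
$$R=|x-y|,\qquad s(y)=t-R,\qquad J(y)=1+|s-y\cdot\nabla s|+|\Omega s|.$$
The three terms of $J$ measure the transversality of $\p_t$, $L$ and $\Omega$ to the backward cone from $(t,x)$.

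\begin{lemma}\label{trace}
Let $n=2$ or $3$. Let $H$ be Lipschitz on $(-\infty,t]\times\R^n$, with compact support in $[1,t]\times\R^n$, and let $\|H\|_*$ be the sum of the space-time $L^2$ norms of $H$, $\p_tH$, $LH$ and $\Omega H$. Then
\begin{equation}\label{tr}
t\int_{\R^n}H(t,y)^2\,dy+\int_{\R^n}H(s(y),y)^2J(y)\,dy\lesssim\|H\|_*^2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{trace}]
Integration along the orbits of $L$ gives
$$\int_{\R^n}\sup_{0<s\le t}s^{n+1}H(s,s\theta)^2\,d\theta\lesssim\|H\|_*^2,$$
which bounds the first term. The map $y\mapsto\theta=y/s(y)$ has Jacobian $s^{-n-1}|s-y\cdot\nabla s|$. Since $s\mapsto s+|x-s\theta|$ is convex, each $\theta$ has at most two preimages at which this Jacobian is nonzero. The area formula now bounds the contribution of $|s-y\cdot\nabla s|$.

On each orbit of $\Omega$, with angular variable $\varphi$, the function $s(y)$ is either constant or at most two-to-one. Hence
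$$\int H(s(y),y)^2|\Omega s|\,d\varphi\le2\int_1^t\sup_\varphi H^2\,ds\lesssim\int_1^t\!\!\int\bigl(H^2+(\Omega H)^2\bigr)\,d\varphi\,ds,$$
and we integrate over the orbits. The remaining term of $J$ is handled by integrating $\p_t(H^2)$ in time.
\end{proof}

\begin{theorem}\label{point}
If $w$ is admissible, then
\begin{equation}\label{pw}
|w(t,x)|\lesssim t^{-1}\la t-r\ra^{-1/4+2\delta}X_3(w;t).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{point}]
We may assume that $X_3(w;t)=1$, that $r>0$, and that $(t,x)$ lies in \eqref{supp}. Let $F$ be the even extension of $\Box w$, and let $h=\p_3w|_{x_3=0}$. Kirchhoff's formula for the even extension of $w$ reads
\begin{equation}\label{kir}
w(t,x)=\frac1{4\pi}\int_{\R^3}F(s(y),y)\frac{dy}R-\frac1{2\pi}\int_{\R^2}h(s(y),y)\frac{dy}R.
\end{equation}
These integrals, and all those below, are taken over the set where $s\ge1$ and $|y|\le\kappa s$.

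Consider the first integral. By Sobolev's lemma on unit cubes, the part where $R\le1$ is $O(t^{-1}\la t-r\ra^{-1/2})$. For the rest we use the Schwarz inequality and \eqref{tr} with $H=s^{1+\delta}\la s-|y|\ra^{1/2}F$. It then suffices to show that
\begin{equation}\label{I3}
\int_{\R^3\cap\{R\ge1\}}\frac{dy}{R^2Js^{2+2\delta}\la s-|y|\ra}\lesssim\frac1{t^2\la t-r\ra}.
\end{equation}
Put $p=s+|y|$, $q=s-|y|$ and $b=t^2-r^2$. Then $p\approx s$, $|q|\le p$ and $\max(1,t-r)\le p\le t+r$. A direct computation gives $2R(s-y\cdot\nabla s)=b-pq$. For functions of $|y|$ and $R$ we have $dy=2\pi r^{-1}|y|R\,d|y|\,dR$. Thus the left side of \eqref{I3} is controlled by
\begin{equation}\label{I3b}
\frac1r\iint\frac{dp\,dq}{p^{1+2\delta}\la q\ra(R+|b-pq|)}.
\end{equation}
Note that $r^{-1}\int p^{-1-\delta}dp\lesssim t^{-1}$ over the stated range of $p$. Since $\int_{|q|\le p}\la q\ra^{-1}dq\lesssim p^\delta$, the region where $R+|b-pq|\ge t\la t-r\ra/4$ satisfies the required bound.

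In the complementary region there are two cases. If $|t-r|\le1$, then $1\le R\le t/2$, so $p\approx r\approx t$. As $R=t-(p+q)/2$, the contribution to \eqref{I3b} is $O(t^{-2-2\delta}\log^2t)$. If $|t-r|>1$, then $|b-pq|\le|b|/2$, so $|b|\le2p|q|\le2p^2$. The contribution is then controlled by
$$\frac1{r|b|}\int p^{-2\delta}\int_{|b-pq|\le|b|}\frac{dq}{1+|b-pq|}\,dp
\lesssim\frac1{r|b|}\int p^{-1-\delta}dp\lesssim\frac1{t^2|t-r|}.$$
This proves \eqref{I3}.

In the second integral of \eqref{kir}, the part where $R\le1/t$ is $O(t^{-7/4+\delta})$ by Sobolev's lemma. Applying \eqref{tr} to $s^{3/4-\delta}h$, we are left with showing
\begin{equation}\label{I2}
\int_{\R^2\cap\{R\ge1/t\}}\frac{dy}{R^2Js^{3/2-2\delta}}\lesssim t^{-2}\la t-r\ra^{-1/2+4\delta}.
\end{equation}
Rotate so that $x'=(x_1,0)$ with $x_1\ge0$. We claim that
\begin{equation}\label{J}
J\ge1+\frac{s|y_2|}{2\min(|y|,R)}.
\end{equation}
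This is clear if $y\cdot\nabla s\le s/2$, since $|y_2|\le\min(|y|,R)$. Otherwise
$$s/2<y\cdot\nabla s=(x_1y_1-|y|^2)/R\le|y|.$$
This implies both $x_1/R\ge s/(2|y|)$ and $x_1\ge|y|\ge s/2$. As $|\Omega s|=x_1|y_2|/R$, \eqref{J} follows.

Where $R\ge t/2$ and $s\approx S$, \eqref{J} gives $J\gtrsim1+|y_2|$. This set therefore contributes $O(t^{-2}S^{-1/2+2\delta}\log(2+S))$ to \eqref{I2}. On the backward cone $|t-r|\le s+|y|$, so only dyadic $S\gtrsim\la t-r\ra$ occur, and their sum obeys \eqref{I2}. Where $1/t\le R\le t/2$ we have $s\approx t$, and \eqref{J} gives
$$\int_{R\approx R_1}\frac{dy}{R^2J}\lesssim\frac{\log(2+t)}t$$
for each dyadic $R_1$. This region contributes $O(t^{-5/2+2\delta}\log^2(2+t))$, which completes the proof.
\end{proof}

\subsection{Sobolev-type estimates and null form estimates}
Inside the cone, the wave equation becomes elliptic once $L$ is used to eliminate time derivatives; compare Klainerman-Sideris \cite{KS}. Outside, the cones $r=\nu t$ are spacelike and are preserved by $L$ and $\Omega$. These two facts lead to the next lemma.

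\begin{lemma}\label{four}
Let $w$ be admissible and $\eta=\frac12t^{-1/9}$. Then
\begin{equation}\label{L4}
\|\p w(t,\cdot)\|_{L^4(|t-r|\ge\eta t)}\lesssim\eta^{-1}t^{-9/8+\delta}X_3(w;t).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{four}]
Let $X_3(w;t)=1$. By \eqref{conf2}, for $t/2\le s\le t$ and $|\alpha|\le3$,
\begin{equation}\label{off}
\|\p Z^\alpha w(s,\cdot)\|_{L^2(|s-r|\ge\eta t/2)}\lesssim\eta^{-1}t^{-3/4+\delta}.
\end{equation}
By the first part of \eqref{tr}, at time $t$,
\begin{equation}\label{fixed}
\|\la t-r\ra^{1/2}\Box w\|_2\lesssim t^{-3/2},\qquad
\|\p w\|_{L^2(x_3=0)}+\|\p^2w\|_{L^2(x_3=0)}\lesssim t^{-5/4+\delta}.
\end{equation}

We start inside the cone. Choose $0\le\chi(x)\le1$ equal to $1$ for $r\le(1-\eta)t$ and to $0$ for $r\ge(1-\eta/2)t$, with $|\nabla\chi|\lesssim(\eta t)^{-1}$. On its support the matrix $g^{ij}=\delta^{ij}-x_ix_j/t^2$ is at least $\eta/2$. Using $t\p_t=L-x\cdot\nabla$ twice, we get
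$$\sum g^{ij}\p_i\p_jw=-\Box w+O(t^{-1}|L\p w|).$$
Multiply by $\chi^2\Delta w$ and integrate by parts twice over $\R^3_+$. The boundary terms are $O(\int_{x_3=0}|\nabla w||\nabla^2w|)$, and $|\nabla(\chi^2g^{ij})|\lesssim\chi/(\eta t)$. Hence, by \eqref{off} and \eqref{fixed},
$$\eta\|\chi\nabla^2w\|_2^2\lesssim\eta^{-2}t^{-7/4+\delta}\|\chi\nabla^2w\|_2+t^{-5/2+2\delta}.$$
Since $\eta^{-2}\lesssim t^{1/2}$ and $t\nabla\p_tw=(L-x\cdot\nabla)\nabla w$, it follows that $\|\nabla(\chi\p w)\|_2\lesssim\eta^{-1}t^{-5/4+\delta}$. The inequality $\|h\|_4\lesssim\|h\|_2^{1/4}\|\nabla h\|_2^{3/4}$ and \eqref{off} give \eqref{L4} over $r\le(1-\eta)t$.

Now let $x$ be a point of the support with $r=\nu t$ and $\nu\ge1+\eta$. Apply the energy identity to $Z^\alpha w$, $|\alpha|\le3$, in the region $\{t/2\le s\le t,\ |y|\ge\nu s,\ y_3>0\}$. The flux density through $|y|=\nu s$ is at least $\frac12(\nu-1)|\p Z^\alpha w|^2$. The initial energy, the source, and the plane $y_3=0$ contribute
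$$O(\eta^{-2}t^{-3/2+2\delta}),\qquad O(\eta^{-3/2}t^{-7/4+\delta}),\qquad O(t^{-3/2+2\delta})$$
respectively. Therefore
\begin{equation}\label{flux}
\int_{t/2}^t\int_{|y|=\nu s,\ y_3>0}|\p Z^\alpha w|^2\,dS\,ds\lesssim\eta^{-3}t^{-3/2+2\delta}.
\end{equation}
On this cone use $s$ and the spherical angles $(\vartheta,\varphi)$ as coordinates, so that $L=s\p_s$ and $\Omega=\p_\varphi$. Because $x_3\le t$, the polar angle of $x$ satisfies $\vartheta_0\gtrsim\eta^{1/2}$. For a small fixed $c_0$, consider the box
$$t/2\le s\le t,\qquad\vartheta_0-c_0/t\le\vartheta\le\vartheta_0,\qquad0\le\varphi\le2\pi.$$
On it, $dS\,ds$ has essentially constant density and total mass $\gtrsim\eta^{1/2}t^2$. By the one-dimensional Sobolev inequality in each variable, $|\p w(t,x)|^2$ is controlled by the averages over the box of $|(t^{-1}\p_\vartheta)^iL^j\Omega^k\p w|^2$ with $i,j,k\le1$. Thus \eqref{flux} gives $|\p w(t,x)|\lesssim\eta^{-7/4}t^{-7/4+\delta}$. Interpolating with \eqref{off}, we find that the $L^4$ norm over $r\ge(1+\eta)t$ is $O(\eta^{-11/8}t^{-5/4+\delta})$, which is better than \eqref{L4}.
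\end{proof}

The preceding results will be applied through the following product estimates.

\begin{proposition}\label{prod}
Let $w_1,w_2,w_3$ be admissible and let $x_i^*=X_4(w_i;t)$. Then at time $t$,
\begin{align}
\|\la t-r\ra^{1/2}|\p w_1||\bar\p w_2|\|_2&\lesssim t^{-3/2-1/36+3\delta}x_1^*x_2^*,\label{p1}\\
\|\la t-r\ra^{1/2}w_1w_2w_3\|_2&\lesssim t^{-7/4+5\delta}x_1^*x_2^*x_3^*,\label{p2}\\
\|w_1w_2\|_{L^2(x_3=0)}&\lesssim t^{-3/2+4\delta}x_1^*x_2^*.\label{p3}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prod}]
Where $|t-r|\le\eta t$, \eqref{pw} gives $\la t-r\ra^{1/2}|\p w_1|\lesssim t^{-1+2/9+2\delta}x_1^*$, and we apply \eqref{conf2} to $w_2$. Elsewhere, we use $\la t-r\ra\lesssim t$ and apply \eqref{L4} to both factors. In each case the power of $t$ is at most $-\frac74+\frac29+3\delta$, which is \eqref{p1}. For \eqref{p2}, apply \eqref{pw} to two factors and \eqref{conf2} to the third. For \eqref{p3}, apply \eqref{pw} to both factors and integrate over $|x'|\le\kappa t$.
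\end{proof}

Finally, if $\mathcal N(u)$ is the quadratic part of $\sum\p_jQ^j+P$ and \eqref{null} holds with $c=1$, then
\begin{equation}\label{nf}
|Z^\alpha\mathcal N(u)|\lesssim\sum_{|\beta|+|\mu|\le|\alpha|+1}|\p Z^\beta u||\bar\p Z^\mu u|.
\end{equation}
For $\alpha=0$, this follows on writing $\p_j=\xi_j\p_t+\bar\p_j$ with $\xi=(1,-x/r)$ and $\bar\p_0=0$. The general case follows because the commutator of $Z$ with a null form is again a null form (see \cite[Lemma 4.1]{ST} or \cite[\S6.6]{H}).

\section{Preliminary estimates at the interface}

\subsection{The Dirichlet problem}
In this subsection we still have $c=1$. The following decay estimate comes from a Rellich identity in a layer of width $t^{1/2}$.

\begin{lemma}\label{dir}
If $w$ is admissible and vanishes on $x_3=0$, then
$$\|t^{3/4-\delta}\p_3w\|_{L^2(\Sigma_T)}\lesssim\sum_{j\le1}\|t^{1+\delta}\la t-r\ra^{1/2}\p_t^j\Box w\|_{L^2(S_T)}.$$
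\end{lemma}

\begin{proof}[Proof of Lemma \ref{dir}]
Normalize the right side to be $1$. After a dyadic decomposition, it is enough to prove that
\begin{equation}\label{dy}
\int_{\tau/2}^\tau\int_{x_3=0}(\p_3w)^2\,dx'dt\lesssim\tau^{-3/2},\qquad1\le\tau\le T.
\end{equation}
Let $\tau/2\le t\le\tau$, let $h$ be $w$ or $\p_tw$, and put $B=t\p_3+x_3\p_t$. By \eqref{conf1}, the $L^2$ norms of $h$, $Lh$ and $Bh$ are $O(1)$. The same is then true of $\tilde Bh$, where
$$\tilde B=B-t^{-1}x_3L=t\p_3-t^{-1}x_3\,x\cdot\nabla.$$
With $\psi=e^{-x_3/(2\sqrt\tau)}$, an integration by parts gives
$$\int\Bigl(\frac{t^2-x_3^2}{2t\sqrt\tau}+\frac{4x_3}t\Bigr)\psi h^2\,dx=2\int\psi h\tilde Bh\,dx.$$
The factor in parentheses is nonnegative on the support of $h$, and it is $\gtrsim\sqrt\tau$ where $x_3\le t/2$. Where $x_3\ge t/2$, we have $\psi\lesssim\tau^{-1}$. Hence $\int\psi h^2\,dx\lesssim\tau^{-1}$. Now set $\varphi=\psi^2$. Since $t\p_3w=Bw-x_3\p_tw$ and $x_3^2\varphi\lesssim\tau\psi$, we obtain
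\begin{equation}\label{layer}
\int\varphi\bigl(w^2+(\p_tw)^2\bigr)dx\lesssim\tau^{-1},\qquad\int\varphi(\p_3w)^2dx\lesssim\tau^{-2}.
\end{equation}
Let $Aw=\varphi\p_3w+\frac12\varphi'w$. By the boundary condition,
\begin{multline*}
\int\Box w\,Aw\,dx=\frac d{dt}\int\p_tw\,Aw\,dx+\frac12\int_{x_3=0}(\p_3w)^2dx'\\
+\int\Bigl(\varphi'(\p_3w)^2-\frac14\varphi'''w^2\Bigr)dx.
\end{multline*}
Integrate over $[\tau/2,\tau]$. By \eqref{layer}, $\|\varphi^{-1/2}Aw\|_2\lesssim\tau^{-1}$, and the $L^2$ norm of $\Box w$ over this time strip is $O(\tau^{-1})$. So every term other than the integral over $x_3=0$ is $O(\tau^{-3/2})$, and \eqref{dy} follows.
\end{proof}

\subsection{The transmission problem}
We now return to the two media. For $\operatorname{Re}\lambda>0$ and $\xi\in\R^2$, let $\Lambda_\pm=(|\xi|^2+\lambda^2/c_\pm^2)^{1/2}$ with positive real part. These two numbers lie in the same closed quadrant. By \eqref{speeds}, $\lambda^2$ and $|\xi|^2$ are linear combinations of $\Lambda_+^2$ and $\Lambda_-^2$. Consequently
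\begin{equation}\label{lop}
|a_+\Lambda_++a_-\Lambda_-|\approx|\lambda|+|\xi|.
\end{equation}
Let $m(\lambda,\xi)$ denote any of $\lambda$, $\xi_1$, $\xi_2$, $\Lambda_\pm$ divided by $a_+\Lambda_++a_-\Lambda_-$. It is bounded, homogeneous of degree zero, and holomorphic in $\lambda$. Its boundary value at $\lambda=i\tau$ is a function $m(\zeta)$ of $\zeta=(\tau,\xi)\in\R^3$, and $m(D)$ is the associated Fourier multiplier in $y=(t,x')$.

\begin{lemma}\label{mult}
If $1/2<s<3/4$ and $h\in L^2(\R^3)$ has compact support, then
$$\||y|^sm(D)h\|_2\lesssim\||y|^sh\|_2.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mult}]
By Plancherel's theorem, $\||y|^sh\|_2^2$ is a constant multiple of $\iint|\hat h(\zeta)-\hat h(\zeta')|^2|\zeta-\zeta'|^{-3-2s}d\zeta\,d\zeta'$. As $m$ is bounded, it suffices to prove
\begin{equation}\label{hardy}
\int\mathcal D|\hat h|^2d\zeta\lesssim\|\hat h\|_{\dot H^s}^2,\qquad
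\mathcal D(\zeta)=\int\frac{|m(\zeta)-m(\zeta')|^2}{|\zeta-\zeta'|^{3+2s}}\,d\zeta'.
\end{equation}
Let $|\zeta|=1$, let $d(\zeta)=\min_\pm|\Lambda_\pm(\zeta)|^2$, and suppose that $\ell=|\zeta-\zeta'|$ is small. For either sign, $\Lambda(\zeta)$ and $\Lambda(\zeta')$ lie in the same closed quadrant. So
$$|\Lambda(\zeta)-\Lambda(\zeta')|\lesssim\frac{|\Lambda(\zeta)^2-\Lambda(\zeta')^2|}{|\Lambda(\zeta)|+|\Lambda(\zeta')|}\lesssim\frac{\ell}{(d+\ell)^{1/2}}.$$
By \eqref{lop}, the same bound holds for $|m(\zeta)-m(\zeta')|$. Thus
$$\mathcal D(\zeta)\lesssim1+\int_0^1\frac{\ell^{1-2s}}{d+\ell}\,d\ell\lesssim d(\zeta)^{1-2s}.$$
The polynomials $\Lambda_\pm^2=|\xi|^2-\tau^2/c_\pm^2$ vanish simply on the unit sphere, and $3(2s-1)/(2s)<1$. Hence $\mathcal D\in L^{3/(2s)}(S^2)$. Being homogeneous of degree $-2s$, $\mathcal D$ belongs to $L^{3/(2s),\infty}(\R^3)$. Now \eqref{hardy} follows from H\"older's inequality in Lorentz spaces and the Sobolev embedding $\dot H^s(\R^3)\subset L^{6/(3-2s),2}(\R^3)$.
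\end{proof}

Let $c_*=\max c_\pm$. Suppose that $v$ is continuous and piecewise smooth for $t<T_*$, and is supported in
\begin{equation}\label{supp2}
\{t\ge1,\ r\le c_*t,\ |x_3|\le ct\}.
\end{equation}
The two functions $v(t,c_\pm x',\pm c_\pm x_3)$, $x_3\ge0$, are then admissible with $\kappa=c_*/\min c_\pm$. We let $X_k(v;T)$ be the sum of their $X_k$ norms. Through this change of variables, Section 2 and Lemma \ref{dir} apply in each medium. The size of the sources is measured by
\begin{multline*}
Y_k(v;T)=\sum_{|\alpha|\le k}\Bigl(\|t^{1+\delta}\la ct-r\ra^{1/2}Z^\alpha\Box v\|_{L^2([1,T]\times\R^3)}\\
+\|t^{3/4}\Gamma^\alpha[a\p_3v]\|_{L^2(\Sigma_T)}\Bigr).
\end{multline*}

\begin{theorem}\label{inter}
For such $v$, every $k\ge0$ and every $T<T_*$,
\begin{equation}\label{XY}
X_k(v;T)\le C_kY_{k+1}(v;T).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{inter}]
Only the norms over $\Sigma_T$ need to be estimated. We first take $k=0$. After multiplying by a cutoff in time, we may assume that $v$ is defined for all $t$ and vanishes for large $t$.

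In each half-space, let $w$ be the forward solution of $\Box w=\Box v$ with $w|_{x_3=0}=0$. By odd reflection it is supported in \eqref{supp2}. Its derivatives in $(t,x')$ obey energy estimates, and the equation then shows that it is smooth up to the boundary. By Lemma \ref{dir}, $t^{3/4-\delta}\p w$ is $O(Y_1(v;T))$ in $L^2(\Sigma_T)$. Hence so is $t^{3/4-\delta}h$, where $h=[a\p_3v]-[a\p_3w]$.

The difference $z=v-w$ satisfies $\Box z=0$, $[z]=0$ and $[a\p_3z]=h$, and it grows at most polynomially. Its Laplace transform in $t$ and Fourier transform in $x'$ is therefore
$$\hat z=-(a_+\Lambda_++a_-\Lambda_-)^{-1}e^{-\Lambda_\pm|x_3|}\,\hat h,\qquad\pm x_3>0.$$
So the transform of each one-sided trace of $\p_jz$ is a constant times $m\hat h$. By the Paley-Wiener theorem, these traces are unchanged for $t\le T$ if we replace $h$ by $h_T=\mathbf 1_{t\le T}h$. Letting $\operatorname{Re}\lambda\to0$, we see that on $\Sigma_T$ they are multiples of $m(D)h_T$. Since $|(t,x')|\approx t$ on the support of $h_T$, Lemma \ref{mult} with $s=3/4-\delta$ finishes the case $k=0$.

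For $|\beta|\le k$, the function $\Gamma^\beta v$ is continuous and $Y_1(\Gamma^\beta v;T)\lesssim Y_{k+1}(v;T)$. This controls the traces of $\p\Gamma^\beta v$. Using $\p_3^2=c^{-2}\p_t^2-\p_1^2-\p_2^2-\Box$, we can write any $\p Z^\alpha v$, $|\alpha|\le k$, as a linear combination of these terms and of $Z^\mu\Box v$ with $|\mu|\le k-1$. Finally, $\|tZ^\mu\Box v\|_{L^2(\Sigma_T)}\lesssim Y_k(v;T)$ by the trace inequality in $x_3$.
\end{proof}

\section{The continuity argument}

We translate time so that the data are given at $t_0=1+R_0/\min c_\pm$. The local theory that we need is that of symmetric systems with characteristic boundary, due to Gu\`es \cite{G} and Secchi \cite{Se}. For a flat interface the argument is short, and we include it together with the exact bound on the support.

\begin{theorem}\label{local}
There is a neighborhood $\mathcal U$ of $0$ with the following property. Compactly supported compatible data with $(f,g,\nabla f)$ taking values in a compact subset of $\mathcal U$ give rise to a unique piecewise smooth solution on a short time interval. If the data at $t_0$ vanish for $r>R_0$, the solution is supported in \eqref{supp2} for as long as $(u,\p u)$ stays in $\mathcal U$.
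\end{theorem}

\begin{proof}[Proof of Theorem \ref{local}]
Near $0$ we may replace $(u,\p u)$ by the variables $V=(u,p,q)$, where $p=\p_tu$ and $q^i=a\p_iu+Q^i$. Regard $\pi=\rho p-Q^0$ and $e=\nabla u$ as functions of $V$. The problem is equivalent to
$$\p_tu=p,\qquad\p_t\pi=\operatorname{div}q+P,\qquad\p_te=\nabla p,\qquad[p]=[q^3]=0,$$
since these equations preserve the relations $e=\nabla u$ and $[u]=0$. By \eqref{sym}, the form $\pi\cdot dp-q\cdot de$ is closed for fixed $u$. Hence so is $\pi\cdot dp+e\cdot dq$. The system thus takes the form
$$M(V)\p_tV=\mathcal KV+\mathcal R(V),\qquad\mathcal KV=(0,\operatorname{div}q,\nabla p),$$
with $M$ symmetric, $M(0)=\operatorname{diag}(1,\rho,a^{-1})$ and $\mathcal R(0)=0$. The jump conditions say that it holds on all of $\R^3$ in the sense of distributions. We modify $M$ and $\mathcal R$ away from $0$ so that $M$ is uniformly positive and all derivatives are bounded.

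By compatibility and Borel's lemma, there is a compactly supported, piecewise smooth $V_0$ that satisfies the jump conditions and has the Taylor series of the formal solution. Given $U=V_n$, define $V=V_{n+1}$ by $M(U)\p_tV=\mathcal KV+\mathcal R(U)$, with the given data. Here $\mathcal K$ is a skew-adjoint constant coefficient operator on $\R^3$, and $V-V_0$ has a source that vanishes to infinite order at $t_0$. Mollifying $\mathcal K$ and using the energy inequality produces a solution all of whose derivatives in $(t,x')$ lie in $L^2$ and which has the same Taylor series as $V_0$.

The rows of the system belonging to $p$ and $q^3$ express $\p_3(p,q^3)$ in terms of tangential derivatives. The remaining rows express $\p_t(u,q^1,q^2)$ in terms of $U$ and tangential derivatives of $(p,q^3)$. Using these in turn, we get all normal derivatives, each at the cost of two tangential ones. Precisely, put $\|V\|_{(k)}=\sum_{|\alpha|+2j\le k}\|\p_{t,x'}^\alpha\p_3^jV\|_2$. For $k\ge11$,
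$$\|V(t)\|_{(k)}\le C_k+C_k'\int_{t_0}^t\bigl(\|U\|_{(k)}+\|V\|_{(k)}\bigr)ds,$$
where $C_k$ depends on the data and $C_k'$ on $\sup(\|U\|_{(k-1)}+\|V\|_{(k-1)})$. For the terms with $j=0$ this is the energy inequality. For $j\ge1$ the two groups of rows bound $\p_t\p_{t,x'}^\alpha\p_3^jV$ directly. Taking $k=11$ bounds the iterates on a short interval, and induction on $k$ bounds them in every norm on the same interval. The $L^2$ estimate for differences gives convergence and uniqueness.

For the support, let $\psi$ be $r/c_*$ or $|x_3|/c$. Then $2|p||q||\nabla\psi|\le M(0)V\cdot V$. Fix $\theta>1$, and suppose that $V(t_1,\cdot)=0$ where $\psi>\sigma$. On that set, $\theta M(V)\ge M(0)$ for a further length of time that depends only on $\theta$ and $\sup|\p_tV|$. During that time, the energy inequality on $\{\psi>\sigma+\theta(t-t_1)\}$ shows that $V$ vanishes there. Starting from $\sigma=t_1=t_0$, iterating, and letting $\theta\to1$, we find that $V=0$ where $\psi>t$.
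\end{proof}

Let $[t_0,T_*)$ be the largest interval on which there is a solution with $(u,\p u)\in\mathcal U$. Fix a smooth $\chi(t)$ that vanishes for $t\le t_0+\frac12$ and equals $1$ for $t\ge t_0+1$. Set
$$v=\chi u,\qquad E_k(t)=\sum_{|\alpha|\le k}\|\p Z^\alpha u(t,\cdot)\|_2.$$
Solving the equation for the time derivatives and using \eqref{small}, we have $E_{800}(t_0)\le C\e$. For a small constant $\e_1$ and some $T<T_*$, we assume that
\begin{equation}\label{boot}
X_{405}(v;T)+\sup_{t_0\le t\le T}\ t\sum_{|\alpha|\le405}\|Z^\alpha u(t,\cdot)\|_\infty\le\e_1.
\end{equation}
This holds for $T=t_0$ if $\e\ll\e_1$. We shall prove the following statements, with $C$ independent of $T$, $\e$ and $\e_1$.
\begin{enumerate}
\item[$(i.)$] \eqref{boot} implies $E_{800}(t)\le C\e t^{1/4}$ for $t\le T$. If \eqref{boot} holds for all $T<T_*$ and $T_*<\infty$, then every $E_k$ is bounded on $[t_0,T_*)$.
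\item[$(ii.)$] \eqref{boot} implies $X_{439}(v;T)\le C\e$.
\end{enumerate}

Granting these, Theorem \ref{point} for $t\ge t_0+1$ and Sobolev's lemma for $t\le t_0+1$ give
\begin{equation}\label{final}
\sum_{|\alpha|\le436}|Z^\alpha u(t,x)|\le C\e t^{-1}\la ct-r\ra^{-1/4+2\delta}.
\end{equation}
So the left side of \eqref{boot} is at most $C\e$, which is less than $\e_1/2$ if $\e_0$ is small. By continuity, \eqref{boot} holds for all $T<T_*$. If $T_*$ were finite, then by $(i.)$ the solution would be piecewise smooth up to $t=T_*$, with small compatible data at that time, and Theorem \ref{local} would extend it. Thus $T_*=\infty$, and \eqref{decay} follows from \eqref{final}. The scattering statement is proved at the end of Section 6.

\section{Proof of $(i.)$}

We use the energy method for the tangential derivatives and recover the normal ones from the equation; compare Koch \cite{Ko}.

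\subsection{Preliminaries}
Let $1\le k\le800$. When at most $801$ vector fields fall on a function of $(u,\p u)$, every factor but one in each term of the chain rule is $O(\e_1/t)$, by \eqref{boot}. By Poincar\'e's inequality in $x'$, $\|Z^\alpha u\|_2\lesssim tE_{|\alpha|}$. Since $u$ itself enters \eqref{Q} and \eqref{P} only at cubic order, it follows that
\begin{equation}\label{chain}
\sum_{|\alpha|\le k}\bigl(\|Z^\alpha Q^j\|_2+\|Z^\alpha P\|_2\bigr)\lesssim\e_1t^{-1}E_k.
\end{equation}

The matrix $a+\gamma^{33}$ is invertible, so the equation can be written
$$\p_3^2u=\sum_{(j,l)\ne(3,3)}h^{jl}(u,\p u)\p_j\p_lu+h(u,\p u),$$
where $h$ has the form \eqref{P}. Apply $\p_3^i\Gamma^\beta$ with $i+|\beta|\le k-1$. The top order terms on the right contain at most $i+1$ factors of $\p_3$, and the other terms are $O(E_{k-1})$ in $L^2$. Induction on $k$ and $i$ gives
\begin{equation}\label{normal}
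E_k\lesssim\sum_{|\alpha|\le k}\|\p\Gamma^\alpha u\|_2.
\end{equation}

\subsection{Energy estimates}
Because the fields $\Gamma$ are tangent to the interface, they may be commuted with the equation in its distributional form. For $|\alpha|\le k$, the continuous function $w=\Gamma^\alpha u$ thus satisfies
$$\rho\p_t^2w-\nabla\cdot(a\nabla w)=\sum_{j=0}^3\p_j\Bigl(\sum_{l=0}^3\gamma^{jl}\p_lw+G^j\Bigr)+G$$
across the interface. Here $G$ is a linear combination of the $\Gamma^\beta P$ with $|\beta|\le|\alpha|$. The term $G^j$ is $\Gamma^\alpha Q^j-\sum_l\gamma^{jl}\p_lw$ plus a linear combination of the $\Gamma^\beta Q^l$ with $|\beta|<|\alpha|$. The top order derivatives cancel in $G^j$, so the proof of \eqref{chain} also yields
\begin{equation}\label{G}
\|G\|_2+\|G^j\|_2+\|\p_tG^j\|_2\lesssim\e_1t^{-1}E_k.
\end{equation}
Pair the equation with $\p_tw$, which lies in $H^1(\R^3)$, and set
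\begin{multline*}
I_\alpha=\int\Bigl((\rho-\gamma^{00})\p_tw\cdot\p_tw+a|\nabla w|^2\\
+\sum_{i,l=1}^3\gamma^{il}\p_lw\cdot\p_iw+2\sum_{i=1}^3G^i\cdot\p_iw\Bigr)dx.
\end{multline*}
By \eqref{sym}, the terms $\gamma^{0i}\p_i\p_tw\cdot\p_tw$ and $\gamma^{i0}\p_tw\cdot\p_i\p_tw$ cancel. We are left with
\begin{equation}\label{en}
\Bigl|\frac{dI_\alpha}{dt}\Bigr|\lesssim\|\p_t\gamma\|_\infty\|\p w\|_2^2+\Bigl(\|G\|_2+\sum_j\|\p_tG^j\|_2\Bigr)\|\p w\|_2.
\end{equation}
Take $k=800$ and $I=\sum_{|\alpha|\le k}I_\alpha$. For small $\e_1$, \eqref{normal} and \eqref{G} show that $I\approx E_{800}^2$, and \eqref{en} gives $dI/dt\le C\e_1t^{-1}I$. Hence $E_{800}(t)\le C\e t^{C\e_1}\le C\e t^{1/4}$.

Now suppose that $T_*<\infty$, that $k>800$, and that $E_{k-1}$ is bounded on $[t_0,T_*)$. By Sobolev's lemma, $Z^\beta u$ is bounded for $|\beta|\le k-2$. Thus \eqref{normal} and \eqref{en} remain valid, with constants depending on $k$ and $T_*$. Also, $\|G^j\|_2$ is bounded, and $\|G\|_2+\|\p_tG^j\|_2\lesssim E_k$. For a large constant $C'$ we then have $I+C'\approx E_k^2+1$, and Gronwall's inequality bounds $E_k$. This proves $(i.)$.

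\section{Proof of $(ii.)$}

\subsection{Removal of the growth}
By $(i.)$, \eqref{chain} and the trace inequality, for $|\alpha|\le799$ and $t\le T$ we have
$$\|\Box Z^\alpha v(t,\cdot)\|_2\lesssim\e t^{-3/4},\qquad\|\p Z^\alpha v(t,\cdot)\|_{L^2(x_3=0)}\lesssim\e t^{1/4}.$$
This gives the case $n=0$ of
\begin{equation}\label{ladder}
X_{799-6n}(v;t)\le C\e t^{(60-n)/40},\qquad t\le T,\quad 0\le n\le60.
\end{equation}
The case $n=60$ is $(ii.)$.

Assume \eqref{ladder} for some $n<60$, and let $k=793-6n$. By Theorem \ref{inter}, it suffices to estimate $Y_{k+1}(v;t)$. The times up to $t_0+1$ contribute $O(\e)$, by $(i.)$. At later times $v=u$, so that
$$a\Box v=\mathcal N(v)+\mathcal C,\qquad[a\p_3v]=-[Q^3],$$
where $\mathcal C$ collects the terms of cubic and higher order. Let $|\alpha|\le k+1$.

In \eqref{nf}, one factor carries at most $k+2$ of the fields $Z$ and the other at most $400$. So \eqref{p1} and \eqref{boot} give
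\begin{equation}\label{a1}
\|\la ct-r\ra^{1/2}Z^\alpha\mathcal N(v)\|_2\lesssim t^{-3/2-1/36+3\delta}X_{k+6}(v;t).
\end{equation}
For the other terms, write $|v|_j=\sum_{|\beta|\le j}|Z^\beta v|$. The chain rule gives
$$|Z^\alpha\mathcal C|\lesssim|v|_{400}^2|v|_{k+3},\qquad|\Gamma^\alpha Q^3|\lesssim|v|_{400}|v|_{k+2}.$$
In the proof of \eqref{p2}, the third factor was estimated by \eqref{conf2} and so requires only the norm $X_0$. Hence \eqref{p2}, \eqref{p3} and \eqref{boot} give
\begin{align}
\|\la ct-r\ra^{1/2}Z^\alpha\mathcal C\|_2&\lesssim t^{-7/4+5\delta}X_{k+6}(v;t),\label{a2}\\
\|\Gamma^\alpha[Q^3]\|_{L^2(x_3=0)}&\lesssim t^{-3/2+4\delta}X_{k+6}(v;t).\label{a3}
\end{align}
Combining \eqref{a1}--\eqref{a3} with the inductive hypothesis, we obtain
$$Y_{k+1}(v;t)\lesssim\e+\e\bigl\|s^{-1/2-1/36+4\delta+(60-n)/40}\bigr\|_{L^2([1,t])}\lesssim\e t^{(59-n)/40},$$
because $\frac1{36}-4\delta>\frac1{40}$. By \eqref{XY}, this is \eqref{ladder} with $n+1$ in place of $n$. Thus $(ii.)$ holds, and the solution is global.

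\subsection{Proof of \eqref{scat}}
Let $h=[a\p_3u]=-[Q^3]$ and $t\ge t_0+1$. From $(ii.)$, \eqref{a1} and \eqref{a2}, we have $\|\Box u\|_2\lesssim\e t^{-3/2}$. By \eqref{fixed} and \eqref{final}, the quadratic parts of $h$ and $\p_th$ are $O(\e t^{-9/4+\delta})$ in $L^2(\R^2)$, and the cubic parts are $O(\e t^{-2})$. As they are supported in $|x'|\le c_*t$,
$$\|h\|_{L^{4/3}(\R^2)}+\|\p_th\|_{L^{4/3}(\R^2)}\lesssim\e t^{-3/2}.$$

The equation $\rho\p_t^2\phi=\nabla\cdot(a\nabla\phi)$ defines a unitary group $\mathcal W(t)$ on $\dot H^1\times L^2$, with the inner product $(u,\phi)_E=\int(\rho\p_tu\cdot\p_t\phi+a\nabla u\cdot\nabla\phi)\,dx$. If $\phi$ is a solution of unit energy with data in the domain of the generator, then
$$\frac d{dt}\Bigl((u,\phi)_E+\int_{x_3=0}h\cdot\phi\,dx'\Bigr)=\int a\Box u\cdot\p_t\phi\,dx+\int_{x_3=0}\p_th\cdot\phi\,dx'.$$
Since $\|\phi\|_{L^4(x_3=0)}\lesssim\|\nabla\phi\|_2$, the quantity $(u,\phi)_E$ changes by $O(\e t^{-1/2})$ after time $t$, uniformly in $\phi$. By duality, $\mathcal W(-t)(u,\p_tu)(t)$ converges in $\dot H^1\times L^2$ at this rate. Its limit provides the data of $u_\infty$. This proves \eqref{scat}, and with it Theorem \ref{thm}. \qed

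\end{document}
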